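# Integrability of planar natural Hamiltonian systems with arbitrary homogeneous potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a particle in the plane with a real potential $r^kU(\theta)$, where $U$ is an arbitrary analytic function on an interval. Let the real degree $k$ lie outside $[-1,2]$ and differ from nine explicit numbers. We prove that an additional first integral polynomial in the momenta, of any degree, exists only if the potential separates in polar, Cartesian or parabolic coordinates. For negative integer $k$ the potential is assumed to be algebraic. We also give a non-separable integrable family of degree $-3/2$.

## 1. Introduction

Let
$$H=\tfrac12(p_x^2+p_y^2)+V(x,y),\qquad V=r^kU(\theta),$$
where $(r,\theta)$ are polar coordinates, $k\in\mathbb R$, and $U$ is real analytic on an interval. We call $V$ *integrable* if it has a first integral that is polynomial in the momenta, with locally defined analytic coefficients, and is not a polynomial in $H$. The classical examples are the *separable* potentials. Up to a rotation and a choice of branches, they are
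$$C_1r^k,\qquad C_1x^k+C_2y^k,\qquad \frac{C_1(r+y)^{k+1}+C_2(r-y)^{k+1}}{r}.\tag{1.1}$$
Each has an additional integral of degree at most two.

The central question about these systems is which other potentials are integrable. Morales-Ruiz and Ramis [10] found necessary conditions at a Darboux point, that is, along a straight-line solution. Casale, Duval, Maciejewski and Przybylska [1] treated the missing degree $k=0$. Such conditions are not sufficient, and [1] ends with a potential that they leave undecided.

Classifications are known for integrals of low degree [6], for polynomial potentials of low degree [9], and for monomials in $x\pm iy$ [4]. The closest results valid for infinitely many $k$ are the following.

**Theorem 1.1 (Nakagawa, Yoshida [12]).** *A homogeneous polynomial potential of degree $k\ge5$ has no polynomial first integral that is genuinely cubic or quartic in the momenta.*

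**Theorem 1.2 (Combot [2, 3]).** *Let $V$ be real analytic on $\mathbb R^2\setminus\{0\}$ and homogeneous of integer degree $k<0$, $k\ne-2$. If the system is meromorphically integrable, then $V=Cr^k$.*

Here we neither bound the degree of the integral nor assume a Darboux point. The potential may be transcendental, multivalued or singular.

**Theorem 1.3.** *Let $k\in\mathbb R\setminus[-1,2]$ and*
$$k\notin\{-5,\,-4,\,-3,\,-2,\,-\tfrac32,\,-\tfrac43,\,-\tfrac76,\,3,\,4\}.\tag{1.2}$$
*If $k$ is a negative integer, assume that $V$ is algebraic. Then $V$ is integrable if and only if it is separable.*

In particular, (1.1) lists all integrable real homogeneous potentials of degree $k>4$, and all algebraic ones with $|k|>5$. At least five of the nine exceptions are necessary. The theorem leaves open the degrees in $[-1,2]$ and transcendental potentials of negative integer degree.

We follow $U$ along the real axis while $|U|$ increases, and analyse the ray where this stops. The use of a maximum of $|U|$, and the rigidity at a regular Darboux point with eigenvalue $1$, are due to Combot [2, 3]. The linear compatibility condition of Section 2 is classical [6, 13]. Leading terms of integrals go back to Ziglin [14], and anisotropic weights appear in [4]. Our perturbation arguments are a form of the higher variational equations of [11], and Lemma 3.3 is in the spirit of Jouanolou [7].

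Section 2 derives the limit equations at a ray, and Section 3 studies the non-linear ones. The theorem is proved in Sections 4 and 5. Section 6 contains examples.

## 2. Limit equations

From now on $V$ is integrable and satisfies the assumptions of Theorem 1.3. We write $\mathbb N=\{1,2,\dots\}$, $\mathbb N_0=\mathbb N\cup\{0\}$ and $(s)_m=s(s+1)\cdots(s+m-1)$. An expression is *exact* if it is the time derivative of an element of the ring under consideration. The sign $\equiv$ denotes equality modulo exact terms.

Let $F$ be an additional integral of minimal degree $N$. We may assume $F=F_0+F_1+\cdots$, with $F_j$ homogeneous of degree $N-2j$ in the momenta. With $D=p_x\partial_x+p_y\partial_y$,
$$DF_0=0,\qquad DF_j=\nabla V\cdot\partial_pF_{j-1}.\tag{2.1}$$
Thus $F_0$ is a polynomial in $p_x,p_y$ and $L=xp_y-yp_x$. We need three standard facts.

- For a form $G$ of degree $n$ in the momenta, $DG$ determines all derivatives of order $n+1$ of its coefficients. Hence $F$ is obtained from $V$ by differentiations and quadratures, and continues analytically with $U$.
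- The function $\sum g^jF_j$ is an integral for $gV$. So we may multiply $V$ by non-zero constants.
- $F$ is non-constant on every level $H=E$. Otherwise $(F-\mathrm{const})/(H-E)$ would contradict minimality.

Define $\mathcal S(g\,p_x^ip_y^j)=\partial_y^i(-\partial_x)^jg$, so that $\mathcal SD=0$. If $g$ is homogeneous of degree $s$ and $P$ is a form in $p_x,p_y$, induction on $m$ gives
$$\mathcal S(L^mPg)=(-1)^m(s+2)_m\,\mathcal S(Pg).\tag{2.2}$$
By minimality, $F_0$ has a component $L^mP$ that is not a multiple of a power of $p_x^2+p_y^2$. Let $\Theta$ be the generator of rotations, $\Theta V=xV_y-yV_x$. Apply $\mathcal S$ to (2.1) with $j=1$. If $k$ is not a negative integer, we obtain the non-trivial equation
$$m\,P(\partial_y,-\partial_x)\,\Theta V=(k+1)\,(\Theta P)(\partial_y,-\partial_x)\,V.\tag{2.3}$$

**Lemma 2.1.** *Let $V$ be analytic for $y>0$ and small $z=x/y>0$. Then $V=y^kv(z)$, where $v$ is a finite sum of terms $z^\alpha(\log z)^s\varphi(z)$, with $\alpha$ real and $\varphi$ holomorphic at $0$. Apart from a term $\Phi(H)\log y$, the coefficients of $F$ are finite sums of such terms multiplied by $y^\beta$, $\beta\in\mathbb Z+k\mathbb Z$.*

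*Proof.* For algebraic $V$ the first claim is Puiseux's theorem. Otherwise let $p_x^\mu p_y^l$ be the monomial of $P$ with largest $l$, and apply (2.3) to $x^ay^b$ with $a+b=k$. For $m\ge1$, the coefficient of the lowest power of $x$ is proportional to
$$(-a)_{l+1}(-b)_{\mu-1}\,[m(b+1)+\mu(k+1)],$$
or to $(-a)_{l+1}$ if $\mu=0$. For $m=0$, the corresponding monomial of $\Theta P$ gives $(-a)_l(-b)_\mu$. This polynomial in $a$ has real roots, and its degree is the order of the equation. So $z=0$ is at worst a regular singular point with real exponents.

Once powers of $\log y$ are allowed, the stated class is closed under quadratures. Finally, $\partial F/\partial\log y$ is an integral of degree less than $N$, hence a polynomial in $H$. ∎

**Lemma 2.2.** *If $U$ is analytic and $U'>0$ on $[\theta_0,\infty)$, then $U=C\theta^n+\sum_{s<n}\theta^su_s(\theta)$ with $C\ne0$ and $n\ge1$. Each $u_s$ is a finite sum of terms $e^{i\nu\theta}u(\theta)$, with $\nu$ real and $u$ analytic and $2\pi$-periodic.*

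*Proof.* An algebraic $V$ would give a periodic $U$, so (2.3) holds. The functions $U(\theta+2\pi j)$ therefore span a finite-dimensional space. This gives $U=\sum_{s\le n}\theta^su_s$, a priori with complex $\nu$.

Suppose that a solution $r^ke^{i\nu\theta}u$ of (2.3) has $\nu\notin\mathbb R$. Apply to its Fourier series the map
$$\frac{(x+iy)^\alpha(x-iy)^\beta}{\Gamma(\alpha+1)\Gamma(\beta+1)}\mapsto e^{i(\alpha-\beta)\phi}.$$
The Gamma factors are finite, non-zero and of polynomial growth, so the image $g(\phi)$ is analytic and non-zero. The map turns $\partial_x,\partial_y,\Theta$ into $2\cos\phi,\,2\sin\phi,\,\partial_\phi$. Thus $m\tilde Pg'=(k+1)\tilde P'g$ for a trigonometric polynomial $\tilde P$, which is non-constant if $m=0$. This forces $|g|$ to be periodic, a contradiction.

So all $u_s$ are almost periodic. Now $U'>0$ implies $u_n'\ge0$. Hence $u_n$ is constant and $n\ge1$. ∎

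Assume that $U$ is not constant. After a change of sign and a reflection, $U>0$ and $U'>0$ at some point. Increase $\theta$ as long as $U$ stays analytic with $U'>0$. Either Lemma 2.2 applies, or we reach a *terminal ray*. We take it as the positive $y$-axis, approached from $x>0$. We call it a *Darboux ray* if $v'=O(z)$, and *singular* otherwise.

We restrict to $H=\frac12$, use $y$ as the independent variable, and rescale by a small parameter $\epsilon$. By Lemma 2.1, all functions have expansions in decreasing *scales* $\epsilon^\alpha|\log\epsilon|^\beta$. The first non-constant coefficient of $F$ is an integral of the limit equation.

At a singular ray, $v'\sim Cz^{a-1}\log^sz$ with $a\le2$, and $s>0$ if $a=2$. Replace $(x,y,p_x)$ by $(\epsilon\varrho x,\varrho t,\epsilon p)$, where $\varrho^k=\epsilon^{2-a}|\log\epsilon|^{-s}$. After normalising $V$, the limit is the Emden–Fowler equation
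$$\dot x=p,\qquad \dot p=-x^{a-1}t^b,\qquad b=k-a.\tag{2.4}$$
The coefficients of the expansions lie in the ring $\mathcal E$ generated by $p$, $\log x$, $\log t$ and the real powers of $x$ and $t$.

At a Darboux ray, normalise $V=\frac12y^k+\frac{k\lambda}4y^{k-2}x^2+\cdots$ and replace $(x,p_x)$ by $(\epsilon x,\epsilon p)$. The limit is the variational equation
$$\ddot x=-\omega x,\qquad \omega=\tfrac{k\lambda}2y^{k-2},\qquad \dot y^2=1-y^k.\tag{2.5}$$
Since $U$ increases towards the ray, $k(\lambda-1)=U''/U\le0$ there.

We shall use three elementary tools.

**Lemma 2.3.** *Suppose that all integrals of the limit equation are polynomials, or Laurent polynomials, in $K_0$. Let $K=K_0+\cdots$ satisfy $\dot K=\sigma w+\cdots$, where $\sigma$ is a small scale. Then $\Phi(K_0)w$ is exact for some non-zero such polynomial $\Phi$.*

*Proof.* Normalise $F=\Phi_0(K_0)+\cdots$. A leading term of scale larger than $\sigma$ is a polynomial in $K_0$, and we remove it by subtracting the same polynomial in $K$. After finitely many steps the remainder is $\sigma G+\cdots$, with $\dot G=-\Phi_0'(K_0)w$. ∎

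**Lemma 2.4.** *Let the limit equation be linear, possibly inhomogeneous. If $G$ is polynomial in $p$ and $\dot G$ is polynomial in $(x,p)$, then $G$ is polynomial in $(x,p)$.*

*Proof.* Locally the equation reduces to free motion. A polynomial primitive exists by quadratures, and an integral polynomial in $p$ is a polynomial in $p$ and $x-tp$. ∎

**Lemma 2.5.** *Let $\dot y^2=C_0-C_1y^\kappa$ with $C_0C_1\kappa\neq0$. If $y^e=\frac{d}{dt}(\dot yB)$, where $B$ is a finite sum of terms $y^\beta\log^sy$, then*
$$(e+1)/\kappa\in\mathbb N\cup(-\tfrac12-\mathbb N_0).$$

*Proof.* We have $\frac d{dt}(\dot yy^\beta)=C_0\beta y^{\beta-1}-C_1(\beta+\frac\kappa2)y^{\beta+\kappa-1}$. This map is injective on finite sums, so $B$ has no logarithms. One of the two extreme terms of the image must vanish, which gives the claim. ∎

Exponents in different classes modulo $\kappa$ do not interact here, so exactness can be tested in each class separately.

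More generally, if $\dot y^2=Q(y)$, then $\frac{d^2}{dt^2}(\dot yB)=\dot y\,\mathcal DB$, where $\mathcal DB=(QB'+\frac12Q'B)'$. A term $y^\kappa$ of $Q$ contributes to $\mathcal D$ the map
$$y^{e-1}\mapsto(e-1+\tfrac\kappa2)(e+\kappa-2)\,y^{e+\kappa-3}.\tag{2.6}$$

## 3. Emden–Fowler equations

Put $b'=-2-a-b$, $A=x-tp$ and $D=\partial_t+p\partial_x$. In (2.4) we have $b'=-k-2$. The classical substitution $(x,t)\mapsto(x/t,1/t)$ preserves $\mathcal E$, exchanges $b$ with $b'$, and exchanges $A$ with $p$.

To apply $\mathcal S$ to a polynomial of degree at most $d-1$ in $p$, we set $t=y$, $p=p_x/p_y$ and multiply by $p_y^{d-1}$. Then $\mathcal SDg=0$ whenever $\deg_pg\le d-2$.

**Lemma 3.1.** *For real $a,b$ and $m+\mu=d\ge1$,*
$$\mathcal S\big(x^{a-1}t^b\partial_p(A^mp^\mu)\big)=I\,x^{a-1}t^{b+1-\mu}.$$
*The constant $I$ vanishes only in the following cases:*

1. $b\in\{0,\dots,\mu-2\}$;
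2. $b'\in\{0,\dots,m-2\}$;
3. $m\mu>0$ *and* $m(b+1)=\mu(b'+1)$.

*Proof.* If $m\mu>0$, then (2.2) gives $I=\pm(-b')_{m-1}(-b)_{\mu-1}[m(b+1)-\mu(b'+1)]$. Otherwise $I=\pm\mu(-b)_{\mu-1}$ or $I=\pm m(-b')_{m-1}$. ∎

Let $a<2$, $a\ne1$, and let $f\in\mathcal E$ be a non-constant integral of (2.4). In all gradings, logarithms have degree zero. The equation is homogeneous for the weights $(2-a,\,b+2,\,a+b)$ of $(t,x,p)$. Taking a homogeneous component, we may assume
$$f=A^mp^\mu+f_1+f_2+\cdots,\qquad Df_j=x^{a-1}t^b\partial_pf_{j-1},$$
where $d=m+\mu\ge1$ and $f_j$ has degree $d-j(2-a)$ in $(x,p)$.

If $j=1$ or $a<0$, then $\deg_pf_j\le d-2j$. Otherwise, by induction on $j$, the leading coefficient in $p$ would be independent of $x$, which the total degree excludes. Hence one of the cases of Lemma 3.1 holds.

Put $h=\frac12p^2+u$, where $u=x^at^b/a$, or $u=t^b\log x$ if $a=0$. We call $a$ *special* if $a=1/n$ or $a=-2/(2n+1)$ with $n\in\mathbb N$.

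**Lemma 3.2.** *Let $a$ be non-special and $b>-2$. If $a<0$, then $d$ is even and $mb'=\mu b$. If $b\in\mathbb N$, then $a<0$.*

*Proof.* Give $t,p,x$ the degrees $1,b/2,0$. The frozen flow $\delta=p\partial_x-u_x\partial_p$ has higher degree than $\partial_t$. So the top component of $f$ is a polynomial $\gamma(t)h^s+\cdots$ in $h$, and its partial derivative in $t$ is $\delta$-exact.

Computing $\delta(xp)$ gives $(a+2)u\equiv2h$, or $2u\equiv2h-t^b$ if $a=0$. On a generic level of $h$, the functions $1$ and $u$ are not both exact. For $a\neq0$ this is Lemma 2.5, and for $a=0$ it follows by comparing degrees in $\log x$. Therefore
$$(a+2)\,t\gamma'+2bs\gamma=0.\tag{3.1}$$

If $a<0$, every term of $f_j$ is, up to logarithms, a multiple of $t^mp^d(u/p^2)^j(x/tp)^l$ with $l\ge0$. So $d=2s$ and $\gamma=Ct^m$, and (3.1) reads $mb'=\mu b$.

If $b\in\mathbb N$, the equation is regular at $t=0$, so $f$ is polynomial in $t$. For $a\ge0$, equation (3.1) would make the top component constant. This is impossible, since we may subtract constants from $f$. ∎

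**Lemma 3.3.** *If $a\ne1$ is special, $b\in\mathbb N$ and $\kappa=a+b>2$, then (2.4) has no non-constant integral in $\mathcal E$.*

*Proof.* If $a=1/n$, put $x=\xi^n$, $Z=\mathbb C^3$, and
$$X=\xi^{n-1}\tfrac d{dt}=\tfrac pn\partial_\xi-t^b\partial_p+\xi^{n-1}\partial_t.$$
If $a=-2/(2n+1)$, put $x=\xi^{2n+1}$, $\rho=\xi^2$, $q=\xi p$, $Z=\{2h\rho=q^2+2t^b/a\}\subset\mathbb C^4$, and
$$X=\rho^n\tfrac d{dt}=-aq\,\partial_\rho-ah\,\partial_q+\rho^n\partial_t+\tfrac bat^{b-1}\rho^{n-1}\partial_h.$$
In both cases $Z$ is a normal cone with positive weights, smooth outside $0$. The field $X$ is generically transversal to $x=0$ and to $t=0$. Hence $f$ extends to a regular function on $Z$ of some weight $w>0$.

On $Z\setminus\{0\}$, the field $X$ and the Euler field are dependent only along the solutions $x=Ct^\beta$ with $C\ne0$, where $\beta=1+\kappa/(2-a)>\frac74$. Elsewhere the set $\{f=0\}$ is smooth, being tangent to both fields.

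Such a solution is an equilibrium of the system for $(x/t^\beta,p/t^{\beta-1})$ with time $\log t$. Its eigenvalues are $\frac12-\beta\pm i\nu$, where
$$\nu^2=(1-a)\beta(\beta-1)-\tfrac14>0.$$
By Poincaré's theorem there are linearising coordinates $z_\pm$. Since $w$ is real, $f=Ct^{w/(2-a)}(z_+z_-)^s$ with $w=s(\kappa+b+2)$.

The zero set of $f$ is an ample divisor on the projective surface $(Z\setminus\{0\})/\mathbb C^*$, so it is connected. Its components meet only at the equilibria, so they all have multiplicity $s$. Replacing $f$ by $f^{1/s}\in\mathcal E$ gives
$$m(b+2)+\mu\kappa=\kappa+b+2.$$
As $b'<-1<b$, Lemma 3.1 gives $\mu\ge b+2$. Then $(b+1)\kappa\le b+2$, which is false. ∎

**Proposition 3.4.** *At a singular ray with $a\ne1$ we have $k<-1$, and $a=k$ or $a=2k+2$. The integrals of (2.4) in $\mathcal E$ are then the polynomials in $h$, respectively in $2th-xp$.*

*Proof.* For $a=2$, equation (2.4) reduces to Bessel's equation of order $1/k$. An integral would make it solvable by quadratures. By Liouville's theorem this requires $1/k\in\frac12+\mathbb Z$, which is excluded. So $a<2$.

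We have $b'\ne0$, and we must show that $b=0$ or $b=b'$. Suppose that neither holds.

*Case 1: $b,b'\notin\mathbb N$.* Then $m(b+1)=\mu(b'+1)$, with $m\mu>0$ and $m\ne\mu$. For $k>2$ the two sides have opposite signs. So $k<-1$, $b,b'>-1$ and $a<0$. If $a$ is not special, Lemma 3.2 yields $(m-\mu)(b+b'+1)=0$, that is, $a=-1$. Thus $a\ge-1$ in any case, and $b,b'\in(-1,0)$.

Direct substitution gives
$$f_1=-\tfrac da\,x^at^{b+1}A^{m-1}p^{\mu-1}.$$
This solution is unique, because a free integral with the same two degrees would contain $A^{m+k}$, and $k\notin\mathbb Z$.

Apply Lemma 3.1 to the equation for $f_2$, with parameters $(2a,\,2b+1,\,m-1,\,\mu-1)$. Its third case would give $b=b'$. So one of $b,b'$ is $-\frac12$, and the other is $-\frac32-a>-1$. Hence $a=-\frac23$ and $k\in\{-\frac32,-\frac76\}$, contrary to (1.2).

*Case 2: $b\in\mathbb N$, after exchanging $b$ and $b'$ if necessary.* Suppose that $a$ is special. Then $a+b>2$, because either $a+b=k>0$ or $b=-k-2\ge4$. This contradicts Lemma 3.3. So Lemma 3.2 applies and gives $b'>0$ and $a<-2$.

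Put $\gamma=b/(b+b')=m/d$, $x=t^\gamma X$ and $T=t^{1-2\gamma}/(1-2\gamma)$. The new Hamiltonian is
$$\tilde h=h_0+CX^2/T^2,\qquad h_0=\tfrac12P^2+X^a/a,\qquad C\ne0.$$
Give $P,X,T$ the degrees $1,2/a,0$. The flow of $h_0$ has degree $\nu=1-2/a\in(1,2)$, and the top component of $f$ is a multiple of $h_0^s$.

After normalisation, $f-\tilde h^s$ has components of degrees $2s-j\nu$ with $j\ge1$, and its derivative is $2sC\tilde h^{s-1}X^2/T^3$. A top component with $j\le2$ would be a power of $h_0$ times a function of $T$. This is impossible, since $j\nu\notin2\mathbb Z$. The component $j=3$ then shows that $X^2$ is exact for $h_0$. By Lemma 2.5, $a=-6$. Thus $b+b'=4$ and $k\in\{-3,-4,-5\}$, contrary to (1.2).

So $a=k$ or $a=2k+2$, and $a<2$ forces $k<-1$. If $b=0$, Lemma 3.2 gives $m=0$ and $\mu$ even. If $b=b'$, then $m=\mu$, by Lemma 3.1 for $b\notin\mathbb N$ and by Lemma 3.2 otherwise. Subtracting a power of the quadratic integral lowers $d$, and induction proves the last claim. ∎

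## 4. Singular rays

**Lemma 4.1.** *A terminal ray cannot have $a=1$.*

*Proof.* Here $U'$ does not tend to zero, so $V$ is not analytic at the ray. The first term of its expansion that is not polynomial in $x$ is $\chi(x)t^{k-c}$, with $c\ge1$. Here $\chi=x^c$ if $c\notin\mathbb Z$, and $\chi=x^c\log x$ otherwise.

The limit equation is $\ddot x=-t^{k-1}$. The leading term $f$ of $F$ is a polynomial in
$$I_1=x-tp-t^{k+1}/(k+1),\qquad I_2=p+t^k/k.$$
By Lemma 2.4, the terms of $F$ are polynomial in $x$ until we reach one with
$$\dot G=\chi'(x)t^{k-c}\partial_pf+\text{a polynomial in }(x,p).$$
Along a solution that crosses $x=0$, the function $G$ has the same finite limit on all branches. So its variation around $x=0$ is a primitive of $Cx^{c-1}t^{k-c}\partial_pf$, with $C\ne0$, that vanishes at $x=0$.

Take the solution with $p(t_0)=0$ and small $x(t_0)=x_0>0$. It has two zeros $t_\pm$ near $t_0$. By the previous paragraph, $f$ Poisson commutes with
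$$M=\int_{t_-}^{t_+}x^ct^{k-c}\,dt\sim C(t_0)\,x_0^{c+1/2}.$$
For the weights $(1,k+1,k)$ of $(t,x,p)$, the function $M$ has weight $w_M=ck+k+1$. So a non-constant component of $f$ of weight $w$ is a multiple of $M^{w/w_M}$. It vanishes on $x_0=0$ to order $s=(c+\frac12)w/w_M>0$.

This curve must therefore be algebraic, of the form $I_1^i=CI_2^j$ with $j/i=1+1/k$. Divisibility gives $|w|\ge sj|k|$, that is,
$$c+1+1/k\ge j(c+\tfrac12).$$
For $j\ge2$ this implies $1/k\ge1$. For $j=1$ it implies $i\le2$, so $k=-2$. Both are excluded. ∎

**Lemma 4.2.** *If $a=k<-1$, then $V$ is separable.*

*Proof.* The function $K=\frac12p_x^2+V$ satisfies $dK/dy=V_y$. Suppose that $V_{xy}\neq0$. Terms of $V_y$ independent of $x$ are removed by subtracting their primitives from $K$. The leading term is then $w=\chi(x)t^{k-c-1}$ with $c\ge k$, where $\chi=x^c$, or $\chi=\log x$ if $c=0$. By Lemma 2.3, $(\delta+\partial_t)G=\Phi(h)w$, where $\delta$ is the flow of $h$.

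On finite sums of terms $t^\beta\log^st$ modulo $\mathbb C[t]$, the operator $\partial_t$ is bijective and lowers the degree. Hence, modulo polynomials in $t$,
$$G=\Phi(h)\sum_{n\ge0}(-\delta)^n\chi\cdot\partial_t^{-n-1}t^{k-c-1}.$$
The sum must be finite, so $\chi(x(t))$ is a polynomial in $t$ along generic solutions.

For the repulsive sign of $V$ we have $x=vt+x_0+Ct^{k+1}+\cdots$ as $t\to+\infty$, with $vC\ne0$. So $c>0$. At every complex zero of $x^c$, the energy relation gives $x\sim C'(t-t_0)^{2/(2-k)}$. Thus $x^{1-k/2}$ is a polynomial, and $1-k/2\in\mathbb N$, so $k<-2$. Its difference from $(vt+x_0)^{1-k/2}$ is a non-zero polynomial of size $t^{1+k/2}\to0$, which is absurd.

Hence $V_{xy}=0$, and homogeneity gives the second form in (1.1). ∎

We define parabolic coordinates by $x=\xi\eta$ and $y=\frac12(\eta^2-\xi^2)$, and put $\Lambda=\xi^2+\eta^2$.

**Lemma 4.3.** *If $a=2k+2<0$, then $V$ is separable.*

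*Proof.* The function $K=\frac12(p_\xi^2-\xi^2)+\Lambda V$ satisfies $dK/d\eta=(\Lambda V)_\eta$. With time $T=\log\eta$, the limit equation is $\dot\xi^2=2K_0+\xi^2-\xi^a$. If $(\Lambda V)_{\xi\eta}=0$, we get the third form in (1.1). Otherwise, as in Lemma 4.2,
$$\dot G=\Phi(K_0)\chi(\xi)e^{-jT},\qquad j=c-a\ge0.$$

Keep the part of $G$ that is $e^{-jT}$ times a polynomial in $T$. Then $(\partial_T+j)G$ is an integral. By Proposition 3.4,
$$G=e^{-jT}\big(G_0+p_\xi B+T\Phi_1(K_0)\big),$$
where $G_0$ and $B$ depend on $(\xi,K_0)$, and $\Phi_1=0$ unless $j=0$. Eliminating $G_0$ and rescaling $B$ gives $(\mathcal D-j^2)B=\xi^{c-1}$. If $B$ contains logarithms, replace it by the coefficient of the highest one. In either case a non-zero finite sum of powers $\xi^{e-1}$ over $\mathbb C(K_0)$ solves
$$(\mathcal D-j^2)B=\iota\,\xi^{c-1},\qquad\iota\in\{0,1\}.$$

By (2.6), the largest $e$ is $c$ or $\pm j$, and the smallest is $1-\frac a2$, $2-a$ or $j+2$. So all $e$ lie in $[1-\frac a2,\,j]$.

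Expand $B$ at $K_0=\infty$. Let $B_{n,e}$ be the coefficient of $(2K_0)^i\xi^{e-1}$, where $n(2-a)=c-e-2i$. We keep one class of $n$ modulo $\mathbb Z$, namely $\mathbb Z$ if $\iota=1$. The row index $n$ is bounded below. Call a position *free* if $e=2$, or if $\iota=1$ and $(n,e)=(0,c+2)$. At all other positions,
$$(e-1)B_{n,e}=\frac{j^2-(e-2)^2}{e-2}\,B_{n,e-2}+\big(e-1-\tfrac a2\big)B_{n-1,e-a}.$$
The coefficients multiplying non-zero entries on the right are non-negative.

The lowest entry of the first non-zero row is at a free position. Divide all entries by it. Until another non-zero free entry occurs, all entries are non-negative and nothing cancels. So a non-zero entry at $(n,e)$ forces one at

- $(n,e+2)$, unless $e=j$ or that position is free;
- $(n+1,e+a)$, unless $e=1-\frac a2$ or that position is free.

Let $a<-2$. Then $e=2$ does not occur, so the first entry is at $(0,c+2)$. Row $0$ runs up to $j=c-a$, so $a$ is an even integer and $k$ is an integer. By (1.2), $a\le-10$. Descending from $e=c+2,\,c+4,\,c+6$ in steps of $a$, we must each time reach $1-\frac a2$ or $2-a$. But these three exponents are distinct modulo $a$.

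Let $-2<a<0$. Then $c+2>j$, so the first entry is at $(n_0,2)$, and $c>a$. The entry at $(n_0+1,2+a)$ is non-zero, so $a\ge-\frac23$. The rows $n_0,n_0+1,n_0+2$ have exponents in the distinct classes $0,a,2a$ modulo $2$. A non-zero row ends at $j$ or at $c$, so the third row vanishes. Thus $2+a=1-\frac a2$ and $k=-\frac43$, contrary to (1.2). ∎

**Corollary 4.4.** *If the terminal ray is singular, then $V$ is separable.*

## 5. Darboux rays

The *order* of a term is now its degree in $(x,p)$. Polynomial terms of the expansions have coefficients in $\mathcal B=\mathbb C[y^{\pm1},y^{\pm k},\dot y^{\pm1}]$. The possible term $C\log y$ has order zero and plays no part. Solutions of linear equations regular at $\dot y=0$ have no poles there, and we use this without comment.

In the variable $y^k$, equation (2.5) is hypergeometric, with exponent differences $1/k$, $1/2$ and $\tau$, where
$$4k^2\tau^2=(k-2)^2+8k\lambda\le(k+2)^2.\tag{5.1}$$
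An integral of (2.5) of order $d$ is a binary form in the two linear integrals. Split it by parity in $(p,\dot y)$ and by degree in $(x,y)$ modulo $k$. The monodromy multiplies each part by constants. So the roots of each part form a finite set invariant under the projective monodromy group $\Gamma$.

We have $1/k\notin\frac12\mathbb Z$. By Kimura's theorem [8], a finite orbit of $\Gamma$ then exists only in three cases:

- $\tau\pm1/k\in\frac12+\mathbb Z$, and $\Gamma$ is reducible;
- $\tau\in\frac12+\mathbb Z$, and $\Gamma$ is dihedral;
- the distances of $1/k$ and $\tau$ to $\mathbb Z$ form one of the pairs $\{\frac13,\frac13\}$, $\{\frac13,\frac14\}$, $\{\frac13,\frac15\}$, $\{\frac13,\frac25\}$, $\{\frac15,\frac25\}$.

Combining this with (5.1) and (1.2) gives the following.

**Lemma 5.1.** *If $k<-1$, then $\lambda=1$. If $k>2$, then one of the following holds:*

1. $\lambda\in\{0,1\}$;
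2. $\lambda=(k-1)/(2k)$, *so that* $\tau=\frac12$;
3. $\Gamma$ *is icosahedral,* $k\in\{\frac52,5\}$ *and* $15\tau\in\mathbb Z$.

**Lemma 5.2.** *Assume case 2 or 3. Let a function have leading term $f$ of order $d>0$, and let its derivative along the full flow have order greater than $d+2$. Then case 2 holds, and $f$ is a multiple of a power of the quadratic integral of (2.5). For rational $k$, moreover, $V$ has no terms of order strictly between $2$ and $4$.*

*Proof.* For irrational $k$ the group is infinite dihedral, and its only finite orbit has two points. So let $k$ be rational, and $\Gamma$ finite.

The reduced Hamiltonian is $-\dot y\sqrt{1-2V-p^2}$. Its quadratic term is $h_0=\frac12(p^2+\omega x^2)$. The next term $h_1$ is either $x^cy^{k-c}$ with $2<c<4$, or a non-trivial combination of $x^4y^{k-4}$ and $h_0^2/\dot y^2$. The bracket $\{f,h_1\}$ is exact, and the same holds for each part of $f$. So we may assume that the roots of $f$ are permuted by $\Gamma$.

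*Step 1: the order of $h_1$ is an integer.* Suppose that $c\notin\mathbb Z$, and put $b=k-c$. Equation (2.5) has a solution $x_1=1-\beta y^k+\cdots$ with $\beta=\lambda/(2k-2)$. The coordinate $X=x/x_1$ and the time $\sigma=\int_{y=0}dt/x_1^2$ turn it into free motion. The perturbation becomes $X^c\psi$, where
$$\psi=x_1^{c+2}y^b=\sigma^b\Big(1-\Big[(c+2)\beta+b\,\frac{1/2+2\beta}{k+1}\Big]\sigma^k+\cdots\Big).$$
A primitive of $\{f,h_1\}$ has non-integer order, so its degree in $p$ is at most $d-2$. Let $A^mp^\mu$ be the monomial of $f$ with largest $\mu$. Applying $\mathcal S$ shows that the lowest exponent of $\psi$ in each class modulo $\mathbb Z$ falls under Lemma 3.1, with $a=c$.

If $b\notin\mathbb N_0$, then $m(c-k-1)=\mu(k+1)$, so $m>d/2$. A root of such multiplicity is fixed by $\Gamma$, which is impossible. If $b\in\mathbb N_0$, then $k\notin\mathbb Z$, and the exponent $b+k$ falls under none of the three cases. So the square bracket vanishes. But in case 2 we have $\beta>0$, and in case 3 we have $b=0$ and $\beta\ne0$.

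*Step 2: $h_1$ is not exact over the fraction field of $\mathcal B$.* The function $Z=yh_0/\dot y+\frac{k-2}4xp$ satisfies $\dot Z=\frac k2h_0/\dot y^2$. Integration by parts gives
$$\frac{h_0^2}{\dot y^2}\equiv-\frac{k-2}k\Big(\omega x^2h_0+\frac{\dot\omega}4x^3p\Big)\equiv-\frac{k-2}k\Big(\frac23\omega^2-\frac{\ddot\omega}{48}\Big)x^4.$$
The coefficient of $y^{2k-4}x^4$ is a non-zero multiple of $\lambda\,(16k^2\tau^2-(k-2)^2)$, which does not vanish in cases 2 and 3. Thus $h_1\equiv x^j\Psi$ with $\Psi\ne0$. Here $\Psi=y^{k-3}$ if $j=3$, and $\Psi=C_1y^{k-4}+C_2y^{2k-4}$ if $j=4$.

Suppose that $x^j\Psi$ has a primitive, and let $g$ be its coefficient of $p^j$. Then $\mathcal L_jg$ is a non-zero multiple of $\Psi$, where $\mathcal L_j$ is the $j$-th symmetric power of (2.5). We may take $g=y\,\dot y^{j-3}R(y^k)$ with $R$ a Laurent polynomial. The exponents of $\mathcal L_j$ at $y=0$ are $0,\dots,j$, so $R$ is a polynomial. Hence $g\sim Cy^\gamma$ at infinity, with $\gamma\in1+(j-3)k/2+k\mathbb N_0$.

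The expected growth $y^{\gamma+(j+1)(k/2-1)}$ of $\mathcal L_jg$ exceeds that of $\Psi$. So $\gamma$ is an exponent at infinity:
$$\gamma=is_++(j-i)s_-,\qquad s_\pm=\tfrac12-\tfrac k4\pm\tfrac{k\tau}2\le1.$$
For $i<j$ the right side is at most $j-1-k/2<\gamma$. So $\gamma=js_+\le j$, and $R$ is constant. This gives $\tau=\frac12-\frac1{3k}$ or $\tau=\frac34-\frac1{2k}$, contrary to Lemma 5.1.

*Step 3.* Adjoin the solutions of (2.5) to obtain a finite extension $\mathbb K$. By taking traces, $h_1$ is not exact over $\mathbb K$ either. Write $h_1$ as a form in the linear integrals, and apply a suitable linear functional on $\mathbb K/\dot{\mathbb K}$ to its coefficients. This gives a non-zero form $M$ of degree $j$ with $\{f,M\}=0$. So $f^j=CM^d$, and $f$ has at most four distinct roots.

Icosahedral orbits have at least twelve points. In the dihedral case the numerator of $k$ is at least $5$, so only the two-point orbit is small enough. Hence $f$ is a power of the quadratic integral, and $j=4$. ∎

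Three values of $\lambda$ remain. For each we use the following coordinates and a new time $T$ along the ray, with $V$ suitably normalised.

| $\lambda$ | $(\xi,\eta)$ | $\Lambda$ | $\dot\eta^2$ | $\iota$ | $e$ |
|---|---|---|---|---|---|
| $0$ | $(x,y)$ | $1$ | $1-\eta^k$ | $0$ | $k-c$ |
| $1$ | (angle from the ray, $1/r$) | $r^2$ | $1-\eta^{-k}$ | $0$ | $-k-2$ |
| $\frac{k-1}{2k}$ | parabolic | $\xi^2+\eta^2$ | $\eta^2-\eta^{2k+2}$ | $1$ | $2k+2-c$ |

Put $p=p_\xi$, $W=\Lambda V-(\Lambda V)|_{\xi=0}$, $K_0=\frac12(p^2-\iota\xi^2)$ and $K=K_0+W$. Then $W$ has order greater than $2$, the limit equation is $\ddot\xi=\iota\xi$, and $\dot K=W_\eta\dot\eta$. The ring $\mathcal B$ is now generated by $\dot\eta^{\pm1}$ and powers of $\eta$.

If $W_\eta=0$, then $V$ is separable. Otherwise the leading term of $\dot K$ is a multiple of
$$\xi^c\psi,\qquad \psi=\eta^{e-1}\dot\eta,\qquad c>2,$$
with $e$ as in the table. We show that this cannot happen.

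**Lemma 5.3.** *If $c\notin\mathbb Z$, then no $K_0^n\xi^c\psi$ with $n\in\mathbb N_0$ is exact.*

*Proof.* Two integrations by parts give $2\alpha(\alpha-1)K_0\xi^{\alpha-2}\psi\equiv\xi^\alpha(\ddot\psi-\iota\alpha^2\psi)$. So $K_0^n\xi^c\psi\equiv C\xi^{c+2n}\tilde\psi$, where
$$\tilde\psi=\prod_{l=1}^n\big(\partial_T^2-\iota(c+2l)^2\big)\psi.$$
The leading coefficient in $p$ of a non-zero primitive would be independent of $\xi$. This is impossible in non-integer order, so exactness forces $\tilde\psi=0$.

If $\iota=0$, then $T\notin\mathcal B$ by Lemma 2.5. So $\psi$ would be constant, but it is odd in $\dot\eta$.

If $\iota=1$, then $\eta=\cosh^{-1/k}kT$, and $\psi$ is entire only for $e\in-k\mathbb N$. In that case $\psi$ is a sum of exponentials with rates at most $|e|<c$ in absolute value. So $\tilde\psi\ne0$. ∎

**Proposition 5.4.** *If $\lambda\in\{0,1\}$, then $V$ is separable.*

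*Proof.* Since $T\notin\mathcal B$, the limit integrals depend on $p$ alone. Allow negative powers of $p$, and apply Lemma 2.3 to $\sqrt{2K}=p+\cdots$. It follows that some $p^{2n}\xi^c\psi$ is exact, so $c$ is an integer by Lemma 5.3.

The primitive is a form in $(\xi,p)$, equal to $\sum G_i\xi^i$ at $p=1$, with
$$\dot G_i+(i+1)G_{i+1}=\delta_{ic}\psi.$$
Here $G_{c+1}$ is a polynomial in $T$, hence constant. Separating parities in $\dot\eta$, we find that $\psi$ is a derivative of order $c+1$ of an element of $\mathcal B$.

In particular, $\eta^e$ is exact if $e\notin k\mathbb Z$. For $\lambda=1$ this contradicts Lemma 2.5, because $(e+1)/\kappa=1+1/k$. For $\lambda=0$ it does so when $c<k$ or $c\le4$, because then $(e+1)/k\in(-\frac12,1)$.

There remains $\lambda=0$ with $c\ge5$ and $e\le0$. Then $\mathcal D^3B=\eta^{e-1}$ for a finite sum of powers $B$. Call a non-zero sum $\sum v_\alpha\eta^{\alpha-1}$ *positive* if all $v_\alpha\ge0$, and its indices $\alpha$ are non-positive and congruent modulo $k$. The equation $\mathcal Du=v$ reads
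$$(\alpha-1)(\alpha-2)u_\alpha=v_{\alpha-2}+(\alpha-1-\tfrac k2)(\alpha-2)u_{\alpha-k}.$$
Let $v$ be positive. The largest index $\beta$ of $u$ satisfies
$$-(\beta-1+\tfrac k2)(\beta+k-2)u_\beta=v_{\beta+k-2}.$$
Hence $\beta\le1-\frac k2$. The recurrence then shows that $u$ is positive, and the last equation forces $\beta\in\{2-k,\,1-\frac k2\}$.

Applying this three times, each of $e+2$, $e+4$, $e+6$ lies in one of two classes modulo $k$. So $2$ or $4$ belongs to $k\mathbb Z$, and $k=4$, which is excluded. ∎

**Proposition 5.5.** *If $\lambda=(k-1)/(2k)$, then $V$ is separable.*

*Proof.* Put $\zeta_\pm=p\pm\xi$, and say that $\zeta_+^i\zeta_-^j$ has *harmonic* $n=i-j$. The limit flow acts on its coefficient as $\partial_T+n$. The full flow is
$$\partial_T+(1-2K/\dot\eta^2)^{-1/2}\big(\zeta_+\partial_{\zeta_+}-\zeta_-\partial_{\zeta_-}-W_\xi\partial_p\big).\tag{5.2}$$

For $n\ne0$, the equation $(\partial_T+n)g=\psi$ in $\mathcal B$ reduces to $(\mathcal D-n^2)B=-n\eta^{e-1}$, where $\dot\eta B$ is the odd part of $g$. By (2.6),
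$$(\mathcal D-n^2)\eta^{\alpha-1}=(\alpha^2-n^2)\eta^{\alpha-1}-(\alpha+k)(\alpha+2k)\eta^{\alpha+2k-1}.$$
Compare extreme terms. For $n\notin k\mathbb Z$, the operator $\partial_T+n$ is injective, and $\psi$ lies in its image only if
$$e\in-k\mathbb N\quad\text{or}\quad e\in\pm n+2k\mathbb N.\tag{5.3}$$

By Lemma 5.2, we may normalise $F=K_0^s+\cdots$. By Lemma 2.4 the omitted terms have order greater than $2s$. Put $o=2s-2+c$. Lemma 5.2 lets us subtract a polynomial $\Phi(K)$ so that $\tilde F=F-\Phi(K)$ has order at least $o-2$, and at least $o$ for irrational $k$. The derivative of $\tilde F$ is $-\Phi'(K)\dot K$.

The terms of $\tilde F$ of order less than $o$ are limit integrals, so their harmonics lie in $k\mathbb Z$. The function $W$ has order at least $\min(c,2k+2)$. So $W_\xi\partial_p\tilde F$ has order greater than $o$, and greater than $o+2$ if $c>2k+2$.

Consequently, $K_0^{s-1}\xi^c\psi$ is exact up to a form of order $o$ whose harmonics lie in $k\mathbb Z$. By Lemma 5.3, $c$ is an integer. Moreover, (5.3) holds for every $n\notin k\mathbb Z$ among $c,c-2,\dots,-c$.

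Take $n=c$ if $c\notin k\mathbb Z$. Otherwise $c\ge5$, and we take $n=c-4$. In both cases the second alternative of (5.3) fails. Hence
$$c=2k+2+lk,\qquad l\in\mathbb N.$$

To exclude this resonance we pass to order $o+2$. Let $\sigma$ be the leading scale of $\dot K$. A term of $\dot K$ of order $c+2$ and scale at least $\epsilon^2\sigma$ would violate (5.3) for its harmonic $c+2$. So there is none.

Fix $n=c-4=(l+2)k-2$. Then $n\notin k\mathbb Z$ and $n>lk+2$. Let $g$ solve $(\partial_T+n)g=\partial_T\eta^{-lk}$. By (5.2), the harmonic $n$ at order $o+2$ gives
$$g/\dot\eta^2\in(\partial_T+n)\mathcal B.\tag{5.4}$$

We have $g=\ddot u-n\dot u$, where $\ddot u-n^2u=\eta^{-lk}$. Since
$$(\partial_T^2-n^2)\eta^\alpha=(\alpha^2-n^2)\eta^\alpha-\alpha(\alpha+k)\eta^{\alpha+2k},\tag{5.5}$$
we get $u=\sum u_i\eta^{-ik}$, summed over $i=l,l-2,\ldots\ge0$, with alternating signs. Writing primes for $d/d\eta$, one checks that
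$$g/\dot\eta^2=2u''-(\partial_T+n)(u'/\dot\eta).$$
By (5.4) and parity, $u''$ is therefore the image under $\partial_T^2-n^2$ of a finite sum of powers of $\eta$.

The class $-lk-2+2k\mathbb Z$ contains none of $0,-k,-n$. So on this class there is a linear functional that kills (5.5) and satisfies $\langle\eta^{-lk-2}\rangle=1$. Because $n>lk+2$, the values $\langle\eta^{-ik-2}\rangle$ also alternate in sign. Hence
$$\langle u''\rangle=\sum_iu_i\,ik(ik+1)\langle\eta^{-ik-2}\rangle\ne0,$$
a contradiction. ∎

**Corollary 5.6.** *If the terminal ray is a Darboux ray, then $V$ is separable.*

**Lemma 5.7.** *If $U$ is not constant, then a terminal ray exists.*

*Proof.* Otherwise $U$ is as in Lemma 2.2. The angular coefficients of $F$ are then also finite sums of terms $\theta^se^{i\nu\theta}u(\theta)$. Replace every factor $\theta^s$ by $(\theta+\epsilon^{-2})^s$. This is a differential automorphism, so it gives a family of integrals for potentials proportional to
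$$r^k\big(1+\epsilon^2(n\theta+u_{n-1}/C)+\cdots\big).$$
Choose $\theta_0$ with $n+u_{n-1}'(\theta_0)/C\ne0$, and put $\theta=\theta_0+\epsilon\xi$, $L=\epsilon p$.

The limit is that of the case $\lambda=1$, and the leading term of $\dot p$ is a multiple of $\epsilon\,\eta^{-k-2}$. By Lemma 2.3, some $p^s\eta^{-k-2}$ is exact. As in Proposition 5.4, $\eta^{-k-2}$ is then exact in $\mathcal B$, contrary to Lemma 2.5. ∎

Theorem 1.3 follows from Lemma 5.7 and Corollaries 4.4 and 5.6.

## 6. Examples

Four of the exceptions in (1.2) are required by known non-separable systems [5, 6, 12]. For $k=-2$, the function $L^2+2U$ is an integral for every $U$. The Fokas–Lagerstrom potential $(xy)^{-2/3}$ has a cubic integral. The potentials
$$x^3+\tfrac3{16}xy^2,\qquad x^4+\tfrac34x^2y^2+\tfrac18y^4$$
have quartic integrals. The interval $[-1,2]$ also contains exceptions, such as Holt's potential $y^{-2/3}(4x^2+3y^2)$.

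Case 1 of Proposition 3.4 leads to a further family, which we have not found in the literature.

**Proposition 6.1.** *If $U''+\frac53\cot\theta\,U'-\frac14U=0$, then $V=r^{-3/2}U(\theta)$ has the first integral*
$$F=L^3p_y-6r^{-1/2}U'\sin\theta\,L^2-12\int U'^2\sin\theta\,d\theta.$$
*The solutions $U$ that are unbounded at $\theta=0$ give non-separable potentials.*

*Proof.* We have $p_y=\dot r\sin\theta+L\cos\theta/r$, $\dot\theta=L/r^2$, $\dot L=-r^{-3/2}U'$ and $\dot p_y=r^{-5/2}(\frac32U\sin\theta-U'\cos\theta)$. Therefore
$$\dot F=-6r^{-5/2}L^3\sin\theta\,\big(U''+\tfrac53\cot\theta\,U'-\tfrac14U\big)=0.$$
The unbounded solutions grow like $\theta^{-2/3}$. For $k=-\frac32$, the potentials (1.1) blow up along rays only with exponent $-\frac32$ or $-1$. ∎

We do not know whether the remaining values $-\frac76,-3,-4,-5$ can be removed from (1.2).

## References

1. G. Casale, G. Duval, A. J. Maciejewski, M. Przybylska, Integrability of Hamiltonian systems with homogeneous potentials of degree zero, *Phys. Lett. A* 374 (2010).
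2. T. Combot, Meromorphically integrable homogeneous potentials with multiple Darboux points, arXiv:1301.6621.
3. T. Combot, Integrable planar homogeneous potentials of degree −1 with small eigenvalues, *Ann. Inst. Fourier* 66 (2016).
4. T. Combot, A. J. Maciejewski, M. Przybylska, Bi-homogeneity and integrability of rational potentials, *J. Differential Equations* 268 (2020).
5. A. S. Fokas, P. A. Lagerstrom, Quadratic and cubic invariants in classical mechanics, *J. Math. Anal. Appl.* 74 (1980).
6. J. Hietarinta, Direct methods for the search of the second invariant, *Phys. Rep.* 147 (1987).
7. J.-P. Jouanolou, *Équations de Pfaff algébriques*, Lecture Notes in Math. 708, Springer, 1979.
8. T. Kimura, On Riemann's equations which are solvable by quadratures, *Funkcial. Ekvac.* 12 (1969).
9. A. J. Maciejewski, M. Przybylska, Darboux points and integrability of Hamiltonian systems with homogeneous polynomial potential, *J. Math. Phys.* 46 (2005).
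10. J. J. Morales-Ruiz, J.-P. Ramis, A note on the non-integrability of some Hamiltonian systems with a homogeneous potential, *Methods Appl. Anal.* 8 (2001).
11. J. J. Morales-Ruiz, J.-P. Ramis, C. Simó, Integrability of Hamiltonian systems and differential Galois groups of higher variational equations, *Ann. Sci. École Norm. Sup.* 40 (2007).
12. K. Nakagawa, H. Yoshida, A list of all integrable 2D homogeneous polynomial potentials with a polynomial integral of order at most 4 in the momenta, arXiv:nlin/0108051.
13. S. Post, P. Winternitz, General Nth order integrals of the motion, arXiv:1501.00471.
14. S. L. Ziglin, Branching of solutions and nonexistence of first integrals in Hamiltonian mechanics I, *Funct. Anal. Appl.* 16 (1982).
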